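\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{An elementary proof for adaptive non-asymptotic\\ confidence balls in density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lerasle constructed $L^2$-confidence balls for a density that have the prescribed level at every sample size and adapt to a collection of linear spaces. His proof relies on an exponential inequality for $U$-statistics, itself derived from Talagrand's inequality. We prove his theorem, under the same assumptions and with the same rate, by a single moment computation that needs only the Cauchy--Schwarz and Markov inequalities.
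\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$, $n\geq2$, be independent real observations with unknown density $s$. A random ball $\hat B$ of $L^2(\R)$ has the covering property at level $1-\beta$ on a class $\F$ of densities if
\[
\forall s\in\F,\qquad \p_s(s\in\hat B)\geq 1-\beta .
\]
One also wants the ball to be adaptive: its diameter should shrink when $s$ happens to be close to a space of small dimension.

For regression, this question was studied by Li \cite{Li} and, non-asymptotically, by Baraud \cite{Ba}. For densities, see Robins \& van der Vaart \cite{RV} and Bull \& Nickl \cite{BN}. Lerasle \cite{Le} gave a construction for densities that is valid for all $n\ge2$ and does not split the sample. Given $N_n$ linear spaces $S_m$ of dimensions $d_m$, spanning a space of dimension $d_n$, he estimates the variance term of each projection estimator by resampling and its bias by a $U$-statistic, and he keeps the smallest of the resulting balls. His main theorem \cite[Theorem 4.1]{Le} states that this ball has the covering property and that, up to approximation errors, its squared diameter on $S_m$ is at most of order $(d_m+\sqrt{d_n}\ln N_n)/n$ at fixed levels.

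The difficulty is to show that certain degenerate $U$-statistics are at most of order $\sqrt{d_n}\,x/n$, outside an event of probability $e^{-x/2}$, for all $x$ up to order $n/\sqrt{d_n}$. Variance bounds do not give exponential tails, and the Bernstein-type inequalities of Arcones \& Gin\'e \cite{AG} and Major \cite{Ma} give this estimate only for $x$ up to order $n/d_n$. The proof in \cite{Le} therefore evaluates the four parameters of the inequality of Houdr\'e \& Reynaud-Bouret \cite{HRB}. That inequality is a version with explicit constants of the one of Gin\'e, Lata{\l}a \& Zinn \cite{GLZ}, and both rest on Talagrand's concentration inequality. Bernstein's inequality is used in addition for a linear term.

We replace all of these tools by Lemma \ref{lem:main}, which is proved from scratch in half a page. We expand a $p$-th moment and bound each term twice, by integrating the variables first in decreasing and then in increasing order of their indices. In the product of the two bounds, every index contributes the same factor, whatever the pattern in which the indices are paired. It then suffices to count the terms according to their number of distinct indices. The same count handles the linear term.

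Expanding a moment and discarding the terms in which some index occurs only once is a classical method; see Kane \& Nelson \cite{KN} and Jabin \& Wang \cite{JW} for double sums. The closest argument we know is the correlation inequality of Delgadino \& Gvalani \cite[Section 3]{DG}. They also sort the terms by their number of distinct indices and integrate the variables one at a time, but they use one order and H\"older's inequality, and they do not track the dependence on $p$, which is essential here. Schudy \& Sviridenko \cite{SS} combine two orderings of the edges of a hypergraph, in a longer argument, to bring out the variance of a multilinear polynomial. The procedure, the algebraic identities (\ref{eq:idvar}) and (\ref{eq:idbias}) and the final union bound are those of \cite{Le}. We prove them again, so that no result of the cited papers is needed.

Section \ref{sec:not} fixes the setting. Section \ref{sec:tools} states the lemma and its two consequences, Section \ref{sec:main} states the theorem, and Section \ref{sec:proofs} contains the proofs. Statement numbers in \cite{Le} refer to the arXiv version.

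\section{Notations and assumptions}\label{sec:not}

\subsection{Notations}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms with respect to Lebesgue measure, and $|y|$ and $y\cdot z$ for the Euclidean norm and scalar product. Two numbers $M_2,M_\infty>0$ are fixed. Let $\D$ be the set of densities with $\|s\|\leq M_2$ and $\|s\|_\infty\leq M_\infty$. Let $\D(\eta,S)$ be the set of elements of $\D$ within $L^2$-distance $\eta$ of a linear space $S$; these are the densities of the set $B_{2,\infty}(M_2,M_\infty,\eta,S)$ of \cite{Le}. The size of a random ball $\hat B$ on a class $\F$, at level $\alpha$, is
\[
\Delta_{\F,\alpha}(\hat B)=\inf\Big\{\delta>0:\ \sup_{s\in\F}\p_s(\diam\hat B>\delta)\leq\alpha\Big\}.
\]

A resampling scheme is an exchangeable vector $(W_1,\dots,W_n)$, independent of the sample, such that $0<\Var(W_1-\bar W)<\infty$, where $\bar W=n^{-1}\sum_iW_i$. We fix one, put $C_W=1/\Var(W_1-\bar W)$, and write $\E_W$ for the expectation given the sample.

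\subsection{Main assumptions}

Throughout, $(S_m)_{m\in\M_n}$ is a family of $N_n<\infty$ linear subspaces of $L^2(\R)$, with finite dimensions $d_m$, that satisfies the first two conditions below. The third is imposed when stated.
\begin{description}
\item[H1.] One space $S_{m_n}$ of the family contains all the others. The index $m_n$ is abbreviated to $n$, as in $S_n$ and $d_n$.
\item[H2.] $\|t\|_\infty\leq C_1\sqrt{d_m}\,\|t\|$ for all $m\in\M_n$ and $t\in S_m$.
\item[H3$(\M,\beta)$.] $2\sqrt{d_n}\ln(6N_n/\beta)\leq C_\M\, n$.
\end{description}
If $(\psi_\lambda)_{\lambda\in\Lambda_m}$ is an orthonormal basis of $S_m$, the orthogonal projection of $s$ onto $S_m$ and the projection estimator are
\[
s_m=\sum_{\lambda\in\Lambda_m}\E_s[\psi_\lambda(X_1)]\,\psi_\lambda,\qquad
\hat s_m=\sum_{\lambda\in\Lambda_m}\Big(\frac1n\sum_{i=1}^n\psi_\lambda(X_i)\Big)\psi_\lambda .
\]

\section{Technical tools}\label{sec:tools}

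Since $S_m\subset S_n$, the loss splits into three orthogonal parts:
\begin{equation}\label{eq:pyth}
\|s-\hat s_m\|^2=\|s-s_n\|^2+\|s_n-s_m\|^2+\|s_m-\hat s_m\|^2 .
\end{equation}
The last two parts are estimated from the data. The errors are measured with
\[
r_m(x)=\Big(1+\sqrt{M_\infty\wedge M_2d_m^{1/2}\wedge d_m}\Big)\frac{\sqrt{d_m}\,x}{n},\qquad
R(x)=\Big(1+\sqrt{M_\infty\wedge M_2d_n^{1/2}}\Big)\frac{\sqrt{d_n}\,x}{n},
\]
which satisfy $r_m\leq R$ for all $m$, and with the constant
\[
\kappa_0(C)=30\,C_1\,(1\vee C_1\vee 2C_1C),\qquad C>0 .
\]

\subsection{A deviation inequality}

\begin{lemma}\label{lem:main}
Let $0<v\leq b$. Let $Y,Y_1,\dots,Y_n$ be i.i.d.\ centered random vectors in a Euclidean space, with $|Y|\leq b$ and $\E(y\cdot Y)^2\leq v^2$ whenever $|y|\leq1$. Let $u$ be a fixed vector with $|u|\leq1$, and let
\[
Z=\sum_{i\neq j}Y_i\cdot Y_j\qquad\text{or}\qquad Z=\Big(\sum_{i=1}^n u\cdot Y_i\Big)^2 .
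\]
In both cases, for all $x\geq2$,
\[
\p\big(|Z|>e^2\,bx\,(nv\vee bx)\big)\leq e^{-x/2}.
\]
\end{lemma}

\noindent{\bf Comments:}
\begin{itemize}
\item Up to constants, this bound follows from \cite{GLZ,HRB} and Bernstein's inequality; the contribution here is its proof. Those results are sharper, with $nvb\sqrt x+nv^2x$ in place of $nvbx$, but the proof of the main theorem in \cite{Le} gives up this gain.
\end{itemize}

\subsection{Estimation of $\|s_m-\hat s_m\|^2$}

The resampling estimator of the variance term is
\[
p_W(S_m)=C_W\sum_{\lambda\in\Lambda_m}\E_W\bigg[\Big(\frac1n\sum_{i=1}^n(W_i-\bar W)\psi_\lambda(X_i)\Big)^2\bigg].
\]

\begin{prop}\label{prop:var}
Let $s\in\D$ and $m\in\M_n$. Almost surely, $p_W(S_m)\leq 8C_1^2d_m/n$. Moreover, if $x\geq2$ and $\sqrt{d_m}\,x\leq Cn$, then
\[
\p_s\Big(\big|\|s_m-\hat s_m\|^2-p_W(S_m)\big|>\kappa_0(C)\,r_m(x)\Big)\leq e^{-x/2}.
\]
\end{prop}

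\subsection{Estimation of $\|s_n-s_m\|^2$}

Let $(\psi_\lambda)_{\lambda\in\Lambda_m^\perp}$ be an orthonormal basis of the orthogonal complement of $S_m$ in $S_n$. Following Laurent \cite{La}, the bias term is estimated by
\[
p_b(S_m,S_n)=\frac1{n(n-1)}\sum_{i\neq j}\ \sum_{\lambda\in\Lambda_m^\perp}\psi_\lambda(X_i)\psi_\lambda(X_j).
\]

\begin{prop}\label{prop:bias}
Let $s\in\D$, $m\in\M_n$, $x\geq2$ and $\sqrt{d_n}\,x\leq Cn$. With $\p_s$-probability at least $1-2e^{-x/2}$, simultaneously for all $\epsilon\in(0,1)$,
\[
\big|p_b(S_m,S_n)-\|s_n-s_m\|^2\big|\leq\epsilon\|s_n-s_m\|^2+(1+\epsilon^{-1})\,\kappa_0(C)\,R(x).
\]
\end{prop}

\noindent{\bf Comments:}
\begin{itemize}
\item With $M_2=\|s\|$ and $M_\infty=\|s\|_\infty$, the two propositions give Theorem 3.3 and Lemma 3.7 of \cite{Le}.
\end{itemize}

\section{Main result}\label{sec:main}

\subsubsection*{Construction of the confidence ball}

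Let $\beta\in(0,1)$ and $\eta>0$. Choose constants $\kappa_v\geq\kappa_0(C_\M)$ and $\kappa_b(\epsilon)\geq(1+\epsilon^{-1})\kappa_0(C_\M)$ for $\epsilon\in(0,1)$. Put $x_v=2\ln(2N_n/\beta)\vee2$ and $x_b=2\ln(6N_n/\beta)$, and define
\begin{gather*}
V(m)=p_W(S_m)+\kappa_v\,r_m(x_v),\qquad
K(m)=\inf_{\epsilon\in(0,1)}\frac{p_b(S_m,S_n)+\kappa_b(\epsilon)R(x_b)}{1-\epsilon},\\
\hat\rho(m)^2=\big(\eta^2+K(m)+V(m)\big)\vee0 .
\end{gather*}
Let $\hat m$ minimize $\hat\rho$ over $\M_n$. The confidence ball $\hat B_{\beta,\eta}$ is the closed $L^2$-ball with center $\hat s_{\hat m}$ and radius $\hat\rho(\hat m)$.

\subsubsection*{Performance of the confidence ball}

\begin{theo}[Lerasle]\label{theo:main}
Let $n\geq2$ and assume {\bf H1}, {\bf H2} and {\bf H3$(\M,\beta)$}.
\begin{enumerate}
\item[(i)] For all $s\in\D(\eta,S_n)$, we have $\p_s(s\in\hat B_{\beta,\eta})\geq1-\beta$.
\item[(ii)] Let $\alpha\in(0,1)$ be such that {\bf H3$(\M,\alpha)$} holds, with constant $C'_\M$. For all $m\in\M_n$ and $\eta_m>0$,
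\[
\Delta^2_{\D(\eta_m,S_m),\alpha}(\hat B_{\beta,\eta})\leq\kappa\left[\Big(\eta_m^2+\frac{d_m}n\Big)\vee\Big(\eta^2+\frac{\sqrt{d_n}\ln(N_n/(\alpha\beta))}{n}\Big)\right],
\]
where $\kappa$ depends only on $C_1$, $C'_\M$, $M_\infty$, $\kappa_v$ and $\kappa_b(1/2)$.
\end{enumerate}
\end{theo}

\noindent{\bf Comments:}
\begin{itemize}
\item This is Theorem 4.1 of \cite{Le}. The left side of (ii) is printed there without the square, a misprint, since the right side is a squared distance. We take $C_W$ as in \cite[Lemma 6.1]{Le}, and we add a positive part so that the radius is always defined.
\item In \cite{Le}, $\kappa_v$ and $\kappa_b(\epsilon)$ are introduced as constants for which Theorem 3.3 and Lemma 3.7 of that paper hold. We provide our own values. For comparison, the proof there gives $\kappa_v=2040\,C_1(1\vee C_1\vee 3C_1C_\M/2)$, which is larger than $\kappa_0(C_\M)$, and a coefficient of $\epsilon^{-1}$ in $\kappa_b$ that is smaller than ours when $C_1\geq1$.
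\item Any other constants for which those two statements hold are covered as well. Indeed, the proof of (ii) does not use the lower bounds on $\kappa_v$ and $\kappa_b$, and the proof of (i) uses only (\ref{eq:two}) below. The second bound in (\ref{eq:two}) follows from the corresponding bounds at fixed $\epsilon$, because the event is a nested union of events $\{p_b(S_m,S_n)<c_\epsilon\}$ with deterministic $c_\epsilon$.
\item The minimax lower bound \cite[Theorem 4.2]{Le} is a separate result, which we neither use nor revisit.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:main}}

After dividing the vectors by $b$, we may assume $b=1$ and $v\leq1$. For any $a\geq0$ vectors $y_1,\dots,y_a$ in the unit ball,
\begin{equation}\label{eq:step}
\E\prod_{l=1}^a|y_l\cdot Y|\leq v^{a\wedge2}.
\end{equation}
To see this, keep $a\wedge2$ factors, bound the others by $1$, and apply the Cauchy--Schwarz inequality.

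Let $p$ be the largest even integer not exceeding $x$, so that $x/2\leq p\leq x$. Expand $Z^p$ as a sum, over sequences $I=(i_1,j_1,\dots,i_p,j_p)$ with entries in $\{1,\dots,n\}$, of the products
\[
\Pi_I=\prod_{l=1}^p(Y_{i_l}\cdot Y_{j_l})\quad(\text{with }i_l\neq j_l)\qquad\text{or}\qquad
\Pi_I=\prod_{l=1}^p(u\cdot Y_{i_l})(u\cdot Y_{j_l}).
\]
If some index $i$ occurs exactly once in $I$, then $\Pi_I$ is linear in $Y_i$ and $\E\Pi_I=0$. Otherwise, $I$ contains $k\leq p$ distinct indices, and we claim that
\begin{equation}\label{eq:claim}
\E|\Pi_I|\leq v^k .
\end{equation}

For the second kind of product, independence and (\ref{eq:step}) give $\E|\Pi_I|\leq v^{2k}\leq v^k$.

For the first kind, let $a_i$ be the number of factors that pair $i$ with a smaller index, and $a_i'$ the number that pair it with a larger one. Integrate in the order $Y_n,Y_{n-1},\dots,Y_1$. When the turn of $Y_i$ comes, exactly $a_i$ of the remaining factors contain it, and (\ref{eq:step}) replaces them by the constant $v^{a_i\wedge2}$. Hence $\E|\Pi_I|\leq\prod_iv^{a_i\wedge2}$. The opposite order gives $\E|\Pi_I|\leq\prod_iv^{a'_i\wedge2}$. Each of the $k$ indices of $I$ has $a_i+a_i'\geq2$, and so $(a_i\wedge2)+(a_i'\wedge2)\geq2$. Multiplying the two bounds gives $(\E|\Pi_I|)^2\leq v^{2k}$, which is (\ref{eq:claim}).

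At most $\binom nk k^{2p}\leq p^{2p}n^k/k!$ sequences have exactly $k\leq p$ distinct indices. Therefore
\[
\E Z^p\leq p^{2p}\sum_{k=1}^p\frac{(nv)^k}{k!}
\leq p^{2p}\Big(\frac{nv}p\vee1\Big)^p\sum_{k=1}^p\frac{p^k}{k!}
\leq\big(ep\,(nv\vee p)\big)^p .
\]
Since $p$ is even and $p\le x$, Markov's inequality gives $\p\big(|Z|>e^2x(nv\vee x)\big)\leq e^{-p}\leq e^{-x/2}$. \qed

\subsection{Proofs of Propositions \ref{prop:var} and \ref{prop:bias}}

Let $s\in\D$ and let $\Psi=(\psi_\lambda)_{\lambda\in\Lambda}$ be any orthonormal system in a space $S_m$. We may assume that it is nonempty, since otherwise all the quantities below vanish. Put
\[
\theta=\E_s\Psi(X_1),\qquad Y_i=\Psi(X_i)-\theta,\qquad \bar Y=\frac1n\sum_{i=1}^nY_i,\qquad U=\frac1{n(n-1)}\sum_{i\neq j}Y_i\cdot Y_j .
\]
For $|y|\leq1$, the function $t=y\cdot\Psi$ lies in the unit ball of $S_m$, so $\|t\|_\infty\leq C_1\sqrt{d_m}$ by {\bf H2}. Letting $y$ run over a countable dense set shows that $|\Psi|\leq C_1\sqrt{d_m}$ almost everywhere. Also, $\E_s(y\cdot Y_1)^2\leq\int t^2s$, and this integral is at most each of $\|s\|_\infty$, $\|t\|_\infty\|s\|$ and $\|t\|_\infty^2$. Lemma \ref{lem:main} thus applies with
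\[
b=2C_1\sqrt{d_m},\qquad v^2=M_\infty\wedge C_1M_2\sqrt{d_m}\wedge C_1^2d_m .
\]
If $x\geq2$ and $\sqrt{d_m}\,x\leq Cn$, then, since $n(n-1)\geq n^2/2$ and $4e^2<30$,
\[
\frac{e^2bx(nv\vee bx)}{n(n-1)}\leq 4e^2C_1\,(v\vee2C_1C)\,\frac{\sqrt{d_m}\,x}n\leq\kappa_0(C)\,r_m(x).
\]
Consequently, for any fixed $u$ with $|u|\leq1$,
\begin{equation}\label{eq:dev}
\p_s\big(|U|>\kappa_0(C)r_m(x)\big)\leq e^{-x/2},\qquad
\p_s\big((u\cdot\bar Y)^2>\kappa_0(C)r_m(x)\big)\leq e^{-x/2}.
\end{equation}

\paragraph{The variance term.}
Take $\Lambda=\Lambda_m$. The weights $w_i=W_i-\bar W$ are exchangeable and sum to zero. Hence they are centered, $C_W\E w_i^2=1$, and $C_W\E w_iw_j=-1/(n-1)$ for $i\neq j$. Moreover $\sum_iw_i\Psi(X_i)=\sum_iw_iY_i$. Expanding the squares gives
\begin{equation}\label{eq:idvar}
p_W(S_m)=\frac1{n^2}\sum_{i=1}^n|Y_i|^2-\frac Un,\qquad
\|s_m-\hat s_m\|^2=|\bar Y|^2=\frac1{n^2}\sum_{i=1}^n|Y_i|^2+\frac{n-1}nU .
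\end{equation}
Thus $p_W(S_m)\leq2b^2/n=8C_1^2d_m/n$ and $\|s_m-\hat s_m\|^2-p_W(S_m)=U$. Proposition \ref{prop:var} now follows from (\ref{eq:dev}). \qed

\paragraph{The bias term.}
Take $\Lambda=\Lambda_m^\perp$. This system lies in $S_n$, so (\ref{eq:dev}) holds with $R$ in place of $r_m$ when $\sqrt{d_n}\,x\leq Cn$. Here $|\theta|=\|s_n-s_m\|$, and substituting $\Psi(X_i)=\theta+Y_i$ gives
\begin{equation}\label{eq:idbias}
p_b(S_m,S_n)=|\theta|^2+2\,\theta\cdot\bar Y+U .
\end{equation}
Write $\theta=|\theta|u$ with $|u|=1$. Then $2|\theta\cdot\bar Y|\leq\epsilon|\theta|^2+\epsilon^{-1}(u\cdot\bar Y)^2$ for every $\epsilon>0$. The inequality of Proposition \ref{prop:bias} therefore holds outside the two events of (\ref{eq:dev}). \qed

\subsection{Proof of Theorem \ref{theo:main}}

\paragraph{(i)} Let $s\in\D(\eta,S_n)$. By {\bf H3$(\M,\beta)$}, we have $2\leq x_v\leq x_b$ and $\sqrt{d_n}\,x_b\leq C_\M n$. Propositions \ref{prop:var} and \ref{prop:bias} then give, for each $m$,
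\begin{equation}\label{eq:two}
\p_s\big(\|s_m-\hat s_m\|^2>V(m)\big)\leq e^{-x_v/2},\qquad
\p_s\big(\|s_n-s_m\|^2>K(m)\big)\leq 3e^{-x_b/2}.
\end{equation}
Each right side is at most $\beta/(2N_n)$. So, with probability at least $1-\beta$, none of these $2N_n$ events occurs. In that case, (\ref{eq:pyth}) and $\|s-s_n\|\leq\eta$ give $\|s-\hat s_m\|\leq\hat\rho(m)$ for every $m$, and in particular for $\hat m$.

\paragraph{(ii)} Let $s\in\D(\eta_m,S_m)$, so that $\|s_n-s_m\|\leq\|s-s_m\|\leq\eta_m$. Put $L=\ln(6N_n/(\alpha\beta))$. Apply Proposition \ref{prop:bias} with $x=2\ln(6N_n/\alpha)\leq2L$, $C=C'_\M$ and $\epsilon=1/2$. With probability at least $1-\alpha$,
\[
p_b(S_m,S_n)\leq\tfrac32\eta_m^2+3\kappa_0(C'_\M)R(2L).
\]
On this event, take $\epsilon=1/2$ in the definition of $K(m)$, and use $x_v\leq x_b\leq2L$ together with the almost sure bound on $p_W(S_m)$. This gives
\[
\tfrac14\big(\diam\hat B_{\beta,\eta}\big)^2\leq\hat\rho(m)^2
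\leq\eta^2+3\eta_m^2+\frac{8C_1^2d_m}n+\big(\kappa_v+2\kappa_b(\tfrac12)+6\kappa_0(C'_\M)\big)R(2L).
\]
Finally, $R(2L)\leq2(1+\sqrt{M_\infty})\sqrt{d_n}\,L/n$, and
\[
\sqrt{d_n}\,L\leq4\sqrt{d_n}\ln\big(N_n/(\alpha\beta)\big)+2d_m .
\]
Indeed, $\ln6\leq3\ln N_n$ if $N_n\geq2$, while $\sqrt{d_n}\leq d_n=d_m$ if $N_n=1$. Bounding a sum of two terms by twice their maximum completes the proof. \qed

\end{document}
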